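\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fg{\mathfrak g}\def\fl{\mathfrak l}
\def\fp{\mathfrak p}\def\fr{\mathfrak r}\def\fw{\mathfrak w}
\def\fgl{\mathfrak{gl}}\def\fsl{\mathfrak{sl}}\def\fso{\mathfrak{so}}
\def\cO{\mathcal O}\def\cD{\mathcal D}
\def\bC{\mathbb C}\def\bN{\mathbb N}\def\bZ{\mathbb Z}
\def\ptl{\partial}\def\eps{\varepsilon}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\Ch}{Ch}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\no}[1]{{:}#1{:}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}
\begin{frontmatter}
\title{Characters of simple Harish-Chandra modules over the superconformal algebras $W(n)$, $S(n;\gamma)$, $K(n)$ and $CK(6)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
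\begin{abstract}
We construct all simple highest weight Harish-Chandra modules over $W(n)$, $n\geq3$, and over $S(n;\gamma)$, $n\geq 3$, $\gamma\notin\bZ+\frac n2\bZ$, and compute their characters. For the remaining $\gamma$, for the Ramond and Neveu-Schwarz algebras $K(n)$, $n\geq5$, and for $CK(6)$, we do the same outside an explicit set of exceptional weights.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Superconformal algebras are the simple graded Lie superalgebras with components of bounded dimension which contain the Witt algebra. The known ones are $W(n)$, $S(n;\gamma)$, the contact algebras $K(n)$ with their twisted forms, and $CK(6)$ \cite{KL,CK}; see \cite{CLY} for the completeness of the list. A simple Harish-Chandra module over such an algebra is cuspidal, of highest weight or of lowest weight. Cai, Liu and L\"u \cite{CLL} used the $A$-cover to classify the cuspidal modules over the $N=1$ Ramond algebra, and the larger algebras were treated in \cite{XL,BFIK,CL,MMZ}.

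These classifications leave the highest weight modules as unspecified quotients of Verma modules. Their characters are known for the Virasoro and $N=1$ algebras \cite{FF,IK}, and determinant formulas and free field realizations are available for $N\leq4$ \cite{KW}. For $W(n)$ and $S(n;\gamma)$ with $n\geq3$, $K(n)$ with $n\geq5$, and $CK(6)$, the only result in this direction that we know of is the Shapovalov determinant of $K(6)$ \cite{GL}.

We show that over these algebras a simple highest weight module with non-exceptional highest weight is a tensor product
\[
F\otimes\widehat L_\kappa(\lambda)\otimes L_{\rm Vir}(c,h').
\]
Here $F$ is the Fock space of $n$ pairs of fermions. The second factor is a simple module over $\widehat{\fgl}_n$ or $\widehat{\fsl}_n$ of level $-1$, or over $\widehat{\fso}_n$ of level $-2$, and the third is a simple Virasoro module. The characters of these factors are given in \cite{KT,FF}. For $K(n)$ with $n$ even the highest weight has one more parameter, and when it is nonzero we show instead that the generalized Verma module is simple. For $W(n)$, and for $S(n;\gamma)$ with $\gamma\notin\bZ+\frac n2\bZ$, we also determine all exceptional modules, so the answer is complete. For the other algebras we do not determine the exceptional characters. The precise statement is Theorem \ref{main}.

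The closest earlier work is that of Billig and Futorny \cite{BF}, who proved irreducibility of free field modules over vector fields on a torus away from the chiral de Rham complex of \cite{MSV}. Our $W(n)$-modules are odd analogues of the modules of \cite{La,Bi} used there. The fermions for $K(n)$ are those of Berkovits and Vafa \cite{BV} for $N=1$, and the cohomological removal of the anomaly follows Feigin and Frenkel \cite{FFr}. Our proof of simplicity differs from that in \cite{BF}. In the spirit of odd reflections, it reduces the question to a sequence of finite dimensional Lie superalgebras.

Section 2 describes the algebras and the finite dimensional facts that we use. In Section 3 we construct the Fock modules and prove their simplicity. Section 4 deals with the exceptional modules, and Section 5 contains the main theorem.

The ground field is $\bC$. We write $\bZ_+$ and $\bN$ for the non-negative and the positive integers, and $\Lambda(n)$ for the Grassmann algebra on $\xi_1,\dots,\xi_n$. Modules are considered up to parity change and shift of grading.

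\section{Preliminaries}

For $\eps\in\{0,\frac12\}$, let $A_\eps$ be the subalgebra of $\bC[t^{\pm1/2}]\otimes\Lambda(n)$ generated by $t^{\pm1}$ and the $t^\eps\xi_i$. Put $D=t\ptl_t$, $\ptl_i=\ptl/\ptl\xi_i$, $I=\sum\xi_i\ptl_i$ and $\fw=\bC[t^{\pm1}]D$. The derivations $X=aD+\sum f_i\ptl_i$ of $A_\eps$ are graded by the eigenvalue of $\mathrm{ad}\,D$, called the \emph{degree}, and by that of $\mathrm{ad}\,I$, called the \emph{order}. Degrees are written as subscripts and orders as superscripts. Throughout, $\fg$ is one of the following algebras, graded by degree (see \cite{KL,CK,MMZ}).

\begin{enumerate}
\item $W(n)=\mathrm{Der}\,A_0$, $n\geq3$.
\item $S(n;\gamma)$, $n\geq3$, $\gamma\in\bC$, spanned by the fields in $W(n)$ of order less than $n$ with $D(a)-\gamma a+\sum(-1)^{|f_i|}\ptl_if_i=0$.
\item $K_\eps(n)$, $n\geq5$, the derivations of $A_\eps$ preserving the distribution spanned by the $D_i=\ptl_i+\xi_iD$. This is the Ramond algebra for $\eps=0$ and the Neveu-Schwarz algebra for $\eps=\frac12$. Contact Hamiltonians identify it with $A_\eps$, where for $f\in\Lambda^j(n)$, $g\in\Lambda^k(n)$,
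\begin{equation}\label{contact}
[t^mf,t^lg]=t^{m+l}\Big(\{f,g\}+\tfrac{(2-j)l-(2-k)m}{2}fg\Big)
\end{equation}
and $\{\,,\}$ is the Poisson bracket of $\Lambda(n)$. For $j\geq1$ the lowest term of the field $t^mf$ has order $j-2$.
\item The Cheng-Kac subalgebra $CK_\eps(6)\subset K_\eps(6)$.
\end{enumerate}
We set $\eps=0$ in the first two cases, and $\gamma=0$ outside the second.

The order defines a decreasing filtration $\fg^{\geq j}$, $j\geq-1$. Let $\fb=\fg^{\geq0}$ and $\fl=\fb/\fg^{\geq1}$. Then $\fg/\fb$ has basis $t^r\ptl_i$, $r\in\eps+\bZ$. The algebra $\fl$ is the semidirect product of $\fr[t^{\pm1}]$ and the Witt algebra with basis
\[
\ell_m=-t^m\big(D+\nu(m-\gamma)I\big).
\]
Here $(\fr,\nu)$ is $(\fgl_n,0)$ for $W$, $(\fsl_n,\frac1n)$ for $S$, and $(\fso_n,\frac12)$ for $K$ and $CK$. The matrix unit $E_{ij}$ is $\xi_i\ptl_j$.

Let $W(0|n)=\mathrm{Der}\,\Lambda(n)$. Let $S(0|n)$ and $H(0|n)\cong\Lambda(n)/\bC$ be its subalgebras of divergence free and of Hamiltonian fields. For $W$ and $S$ we have $\gr\fg=\fg$. In the other cases $\gr\fg$ is spanned by the $\ell_m$ and the $t^m\fa^j$, $m\in j\eps+\bZ$. Here $\fa=H(0|n)$ for $K$. For $CK$, $\fa$ is the periplectic superalgebra $\fp=\Lambda^1\oplus\Lambda^2\oplus\Lambda^3_+\subset H(0|6)$, with even part $\fso_6=\fsl_4$.

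A \emph{Harish-Chandra module} is a graded $\fg$-module with finite dimensional components. A simple one is a \emph{highest weight module} if its degrees are bounded above. Its top component $Y$ is then a simple $\fg_0$-module, which determines it. Lowest weight modules are the graded duals of these, so we need not discuss them separately.

For a dominant weight $\lambda$ of $\fr$ and $h\in\bC$, let $V(\lambda,h)$ be the simple finite dimensional module over $\fl_0=\fr\oplus\bC\ell_0$ with highest weight $\lambda$ and $\ell_0=h$. For $\fg=K_\eps(n)$ with $n$ even, let $\int x$ be the coefficient of $t^0\xi_1\cdots\xi_n$ in $x$. Since $\int\{f,g\}=0$, this is a character of $\fg_0$.

\begin{lemm}\label{hw}
Every simple finite dimensional $\fg_0$-module $Y$ has a $\fb_0$-quotient of the form $V(\lambda,h)\otimes\chi\!\int$. Here $\chi\in\bC$, and we set $\chi=0$ unless $\fg=K_\eps(n)$ with $n$ even.
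\end{lemm}
\begin{proof}
Take any simple $\fb_0$-quotient. The even part $\mathfrak n$ of the nilpotent ideal $\fg_0^{\geq1}$ has no $\fr$-invariants, except for $\xi_1\cdots\xi_n\in K_\eps(n)$ with $n$ even. That element is central in $\fb_0$, so after a twist by a multiple of $\int$ it acts as zero. The space $[\fr,\mathfrak n]$ acts nilpotently on any finite dimensional module. Hence so do $\mathfrak n$ and the odd elements of $\fg_0^{\geq1}$ on our quotient. By Engel's theorem $\fg_0^{\geq1}$ acts as zero.
\end{proof}

We call $(\lambda,h,\chi)$ a \emph{highest weight} of the simple module with top $Y$. If $\chi=0$, then $Y$ embeds in $\mathrm{Coind}_{\fb_0}^{\fg_0}V(\lambda,h)$.

Let $\fa$ be $W(0|n)$, $S(0|n)$, $H(0|n)$ or $\fp$. The module coinduced from a simple finite dimensional $\fa^0$-module $V(\lambda)$ is the module of tensor fields $\Lambda(n)\otimes V(\lambda)$. Applying the $\ptl_i$ shows that each nonzero submodule contains $1\otimes V(\lambda)$. We call the $\fgl_n$-weights
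\[
(k,0,\dots,0),\qquad(-1,\dots,-1,-1-k),\qquad k\in\bZ_+,
\]
\emph{de Rham weights}. They correspond to differential and integral forms. Let $\varpi_1$ be the highest weight of the vector representation of $\fso_n$.

\begin{lemm}\label{finite}
The $\fa$-module $\Lambda(n)\otimes V(\lambda)$ is simple in the following cases.
\begin{enumerate}
\item $\fa=W(0|n)$, $n\geq3$, and $\lambda$ is not a de Rham weight. For a de Rham weight it has length two.
\item $\fa=S(0|n)$, $n\geq3$, and $\lambda$ is not the restriction of a de Rham weight.
\item $\fa=\fp$ and all three Dynkin labels of $\lambda$ are nonzero.
\item $\fa=H(0|n)$, $n\geq5$, and $\lambda\notin\bZ_+\varpi_1$.
\end{enumerate}
\end{lemm}
\begin{proof}
See \cite{BL,S1} for (1) and (2), and \cite{K,S2} for (3). Part (4) is also known, cf.\ \cite{S1}; here is a short proof. For odd parameters $e=(e_i)$ put $x_e=\sum e_i\xi_i$ and $\ptl_e=\sum e_i\ptl_i$. The Hamiltonian field $\exp(x_e)\ptl_e$ acts as $T(e)=\exp(x_e)(\ptl_e+J(e))$, where $J(e)$ is the action of $x_e\ptl_e$ on $V(\lambda)$. Since $\ptl_ex_e=0$,
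\[
T(e)T(s-e)=\exp(x_s)\big(\ptl_e+\ptl_e(x_s)+J(e)\big)\big(\ptl_{s-e}+J(s-e)\big).
\]
The part of degree four in $e$ is $\exp(x_s)J(e)^2$. So the image of $U(\fa)$ contains $f\otimes\mathrm{Pf}$ for each $f\in\Lambda(n)$ and each $4\times4$ Pfaffian $\mathrm{Pf}\in U(\fso_n)$. Up to a scalar, the Pfaffian of $\fso_4=\fsl_2\oplus\fsl_2$ is the difference of the two Casimir elements. It acts on the highest vector by a nonzero multiple of $(\lambda_1+1)\lambda_2$, which is nonzero for $\lambda\notin\bZ_+\varpi_1$. The Pfaffians span an $\fso_n$-module, so their images span $V(\lambda)$. Thus $1\otimes V(\lambda)$ generates the whole module.
\end{proof}

\section{Fock modules}

Let $\xi_{i,r},\pi_{i,r}$, for $1\leq i\leq n$ and $r\in\eps+\bZ$, be odd operators whose only nonzero brackets are $[\pi_{i,r},\xi_{i,-r}]=1$. Both have degree $r$, and their orders are $1$ and $-1$ respectively. The Fock space $F$ contains vectors $\ket R$, $R\in\eps+\bZ$, with
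\[
\pi_{i,r}\ket R=0\ \ (r\geq-R),\qquad\xi_{i,r}\ket R=0\ \ (r>R),\qquad\ket{R-1}=\xi_{1,R}\cdots\xi_{n,R}\ket R.
\]
The vacuum is $\ket{-\eps}$, of degree and order zero. Normal ordering refers to it.

Let $\cO$ be the algebra spanned by the formal series in the $\xi_{i,r}$ which are homogeneous in degree. The $\pi_{i,r}$ act on it as derivations. Put $\xi_i(t)=\sum_r\xi_{i,r}t^{-r}$, and for a function $\varphi(t,\xi)$ put $\varphi^\flat=\varphi(t,\xi(t))$. To $X=aD+\sum f_i\ptl_i$ we attach the derivation $\widehat X=\sum\varphi_{i,r}\pi_{i,r}$ of $\cO$ given by
\[
\widehat X\xi_i(t)=f_i^\flat-a^\flat D\xi_i(t).
\]
Then $(\widehat X+a^\flat D)\varphi^\flat=(X\varphi)^\flat$, as one checks on $t$ and the $\xi_i$. A derivation of this form is determined by its values on $t$ and the $\xi_i(t)$. Hence $X\mapsto\widehat X+a^\flat D$ and $X\mapsto\widehat X$ are homomorphisms.

For $x\in\fl$ the operators $x_F=\no{\widehat x}$ are quadratic. They define a projective action of $\fl$ on $F$, with some cocycle $\sigma$. Let $P=P(\lambda,h)$ be the simple graded projective $\fl$-module with cocycle $-\sigma$ whose top component is $V=V(\lambda,h)$. Then $\fl$ acts on
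\[
\Gamma(\lambda,h)=F\otimes P(\lambda,h)
\]
by $x_F+x_P$, without central terms. We give $P$ order zero.

Let $\widehat L_\kappa(\lambda)$ be the simple module of level $\kappa$ with top $V(\lambda)$ over the affinization of $\fr$; for $\fgl_n$ the level refers to the trace form. Let $L_{\rm Vir}(c,h)$ be the simple Virasoro module of central charge $c$ and conformal weight $h$. For a $\fgl_n$-weight write $|\lambda|=\sum\lambda_i$.

\begin{lemm}\label{coset}
We have $P(\lambda,h)\cong\widehat L_\kappa(\lambda)\otimes L_{\rm Vir}(c,h-\Delta(\lambda))$, with the following constants.
\[
\renewcommand{\arraystretch}{1.8}
\begin{array}{c|c|c|c}
\fg&\kappa&c&\Delta(\lambda)\\\hline
W(n)&-1&0&-\frac1{n-1}\sum_{i<j}(\lambda_i+1)\lambda_j\\
S(n;\gamma)&-1&13+3n+\frac{12}n&\frac{(\lambda,\lambda+2\rho)}{2(n-1)}-\frac{n+1+\gamma(n-\gamma)}{2n}\\
K_\eps(n),\ CK_\eps(6)&-2&\frac{3n(4n-15)}{n-4}&\frac{(\lambda,\lambda+2\rho)}{2(n-4)}-\frac{(3+2\eps)n}8
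\end{array}
\]
\end{lemm}
\begin{proof}
The space $F$ consists of $n$ $bc$-systems of weights $(1+\nu,-\nu)$. Its currents have level $-\kappa$, and its central charge is $-2n(6\nu^2+6\nu+1)$. In the standard normalization of the Virasoro relations its vacuum has weight $\frac n2\big(\gamma\nu(\gamma\nu-1)-\nu(\nu+1)\big)-\frac{n\eps}4$. So $P$ has level $\kappa$ and the opposite central charge.

Now subtract the Sugawara operators. Their central charge is $-n-1$ for $\fsl_n$ and $-n(n-1)/(n-4)$ for $\fso_n$. For $\fgl_n$ subtract also the Virasoro field $-\frac1{2n}\no{I^2}+\frac12\ptl I$ of the central current. It has central charge $1+3n$ and weight $-|\lambda|(|\lambda|+n)/2n$. What remains is a Virasoro algebra commuting with the currents, with the stated constants.
\end{proof}

\begin{prop}\label{action}
There is an action $\Phi$ of $\fg$ on $\Gamma(\lambda,h)$, compatible with the degree, such that:
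\begin{enumerate}
\item $\Phi(\fg^{\geq j})$ raises the order by at least $j$;
\item in the resulting action of $\gr\fg$, the element $t^r\ptl_i$ acts as $\pi_{i,r}$, and $x\in\fl$ acts as $x_F+x_P$.
\end{enumerate}
For $W$ and $S$ the action is compatible with the grading by order.
\end{prop}
\begin{proof}
The case of $CK$ follows from that of $K$ by restriction. Let $\cD$ be spanned by the formal sums $\sum\varphi_{i,r}\pi_{i,r}+\sum\varphi_kx_k$ which are homogeneous in degree. Here the coefficients lie in $\cO$, and $\{x_k\}$ is a homogeneous basis of $\fl$. This is a Lie superalgebra, a completion of $\mathrm{Der}\,\cO\ltimes(\cO\otimes\fl)$. We first define a homomorphism $\tau:\fg\to\cD$.

For $W$ and $S$, let $\widehat X+X$ act on functions of $(t,\xi)$ with coefficients in $\cO$. In the coordinates $t$ and $\eta_i=\xi_i-\xi_i(t)$ it takes the form $\widehat X+X'$, where
\[
X't=at,\qquad X'\eta_i=\big(f_i-aD\xi_i(t)\big)-\big(f_i-aD\xi_i(t)\big)^\flat.
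\]
Thus $X'$ has non-negative order in $\eta$. Let $\tau(X)$ be $\widehat X$ plus the part of $X'$ of order zero in $\eta$. This is a homomorphism. The change of coordinates has Berezinian $1$, so $X'$ satisfies the divergence condition if $X$ does.

For $K$, the adjoint action of $X$ on the distribution is $X+\Theta(X)$ in the frame $(D_i)$. The matrix $\Theta(X)$ takes values in $\fso_n\oplus\bC$, because $[D_i,D_j]=2\delta_{ij}D$. Let $\Theta^0$ be its $\fso_n$-component. Put $\tau(X)=\widehat X+a^\flat D+\Theta^0(X)^\flat$, identifying $\fw\ltimes\fso_n[t^{\pm1}]$ with $\fl$. This too is a homomorphism.

In each case $\tau(\fg^{\geq j})$ has order at least $j$. For $j=-1$ and $j=0$ its lowest terms are $\pi_{i,r}$ and $\widehat x+x$.

The degrees in $F$ and $P$ are bounded above, with finite dimensional components. So a normally ordered element of $\cD$ or $\cO$ is a finite sum on each vector. By Wick's theorem,
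\[
[\no{\tau(X)},\no{\tau(X_1)}]=\no{\tau([X,X_1])}+\omega(X,X_1),
\]
where $\omega(X,X_1)\in\cO$ collects the double contractions and the central terms of $P$. Each monomial receives finitely many contributions, since a factorization of it fixes the degrees of the contracted terms. Thus $\omega$ is a $2$-cocycle of degree zero, and $\omega(\fg^{\geq i},\fg^{\geq j})\subset\cO^{\geq i+j}$. On $\fb\times\fb$ its constant term is $\sigma-\sigma=0$.

Taking the constant term is a $\fb$-homomorphism $\cO\to\bC$. It induces a map $\cO\to\mathrm{Coind}_\fb^\fg\bC$. A basis of $\fg/\fb$ acts with lowest terms $\pi_{i,r}$, so by the PBW theorem this map is bijective in each degree. By Shapiro's lemma, $H^p(\fg,\mathrm{Coind}_\fb^\fg\bC)\cong H^p(\fb,\bC)$ via restriction and constant term. Taking $p=2$ gives a cochain $\psi$ with
\begin{equation}\label{psi}
\omega(X,X_1)+\widehat X\psi(X_1)-(-1)^{|X||X_1|}\widehat X_1\psi(X)-\psi([X,X_1])=0.
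\end{equation}
The constant term of $\psi|_\fb$ is then a character of $\fb$. Taking $p=1$, we may assume that it vanishes. We replace $\psi$ by its even component of degree zero, and for $W$ and $S$ also of order zero. Then $\psi(\fg)\subset\cO^{\geq1}$, and $\Phi=\no\tau+\psi$ is a representation.

It remains to show that $\psi(\fg^{\geq j})\subset\cO^{\geq j}$ for $j\geq2$. If $X_1\in\fg^{\geq j}$, then \eqref{psi} and induction on $j$ give $\widehat X\psi(X_1)\in\cO^{\geq j-1}$ for all $X\in\fg$. Hence $\psi(X_1)\in\cO^{\geq j}$.
\end{proof}

We now study $\Gamma=\Gamma(\lambda,h)$ as a $\gr\fg$-module, using only properties (1) and (2).

\begin{lemm}\label{sea}
A nonzero $\gr\fg$-submodule $M$ of $\Gamma$ contains $\ket R\otimes V$ for all large $R$. If it contains $\ket R\otimes V$ for arbitrarily negative $R$, then $M=\Gamma$.
\end{lemm}
\begin{proof}
For large $R$, a given nonzero vector of $M$ lies in $\Lambda(\pi_{i,r}:-R\leq r<R)\ket{-R}\otimes P$. This is a free module over the exterior algebra. Multiplying by a suitable monomial, we get a nonzero vector $\ket R\otimes w$ in $M$. Now $\fl_{>0}$ kills $\ket R$, and $\fl_0$ acts on it by scalars. So $\{w:\ket R\otimes w\in M\}$ is stable under $\fl_{\geq0}$. As $P$ is simple, this space contains $V$.

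Under the second hypothesis, applying the $\pi_{i,r}$ gives $F\otimes V\subset M$. The space $\{w:F\otimes w\subset M\}$ is stable under $\fl$, so it equals $P$.
\end{proof}

For $R\in\eps+\bZ$, regrade $\gr\fg$ and $\Gamma$ by the degree minus $R$ times the order. Let $\fg(R)$ be the zero component of $\gr\fg$. It is finite dimensional. The top component of $\Gamma$ is the $\fg(R)$-module
\[
Y_R=\Lambda(\xi_{1,R},\dots,\xi_{n,R})\ket R\otimes V.
\]
It is isomorphic to the module coinduced from its component $\ket R\otimes V$ of lowest order. Indeed, the natural map to that module is injective, as one sees by applying the $\pi_{i,-R}$, and the dimensions agree. Since $Y_R$ contains both $\ket R\otimes V$ and $\ket{R-1}\otimes V$, Lemma \ref{sea} gives the following.

\begin{prop}\label{descent}
\begin{enumerate}
\item If $Y_{R'}$ is simple for all $R'>R$, then every nonzero $\gr\fg$-submodule of $\Gamma$ contains $\ket R\otimes V$.
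\item If $Y_{R'}$ is simple for all $R'\leq R$, then $\ket R\otimes V$ generates $\Gamma$ over $\gr\fg$.
\end{enumerate}
\end{prop}

Write $\Delta_W$ for the function $\Delta$ of $W(n)$. For $s,k\in\bZ$ put
\[
\lambda^{s,k}=(s+k,s,\dots,s)\quad(k\geq0),\qquad\lambda^{s,k}=(s,\dots,s,s+k)\quad(k\leq0).
\]
The \emph{restriction} of a weight $(\mu,h)$ of $W(n)$ to $S(n;\gamma)$ is $(\mu|_{\fsl_n},h+\gamma|\mu|/n)$. We call $(\lambda,h)$ \emph{exceptional} in the following cases:
\begin{itemize}
\item for $W(n)$, if it is one of the pairs $(\lambda^{s,k},\Delta_W(\lambda^{s,k}))$;
\item for $S(n;\gamma)$, if it is the restriction of one of these pairs;
\item for $K_\eps(n)$, if $\lambda\in\bZ_+\varpi_1$;
\item for $CK_\eps(6)$, if some Dynkin label of $\lambda$ is zero.
\end{itemize}
Below, $\mu-R$ means that $R$ is subtracted from each entry of $\mu$.

\begin{lemm}\label{levels}
If $Y_R$ is not simple, then $(\lambda,h)$ is exceptional. For $W$ and $S$, it is then equal to $(\mu,\Delta_W(\mu))$ or to its restriction, where $\mu-R$ is a de Rham weight.
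\end{lemm}
\begin{proof}
Use the coordinates $t$ and $\zeta_i=t^R\xi_i$, in which $t\ptl_t$ becomes $D_R=D-RI$. For $K$ and $CK$, the algebra $\fg(R)$ contains a copy of $H(0|n)$, respectively $\fp$, in the variables $\zeta_i$. Since $\fso_n$ kills $\ket R$, Lemma \ref{finite} applies.

For $W$ we have $\fg(R)=W(0|n)\ltimes\Lambda(n)D_R$. The vector $\ket R$ has weight $(-R,\dots,-R)$ and degree $-nR(R+1)/2$. So $\ket R\otimes V$ has highest weight $\lambda-R$, and $D_R$ acts on it by $-h_R$, where
\begin{equation}\label{hR}
h_R=h+R|\lambda|-\tfrac n2R(R-1)=h-\Delta_W(\lambda)+\Delta_W(\lambda-R).
\end{equation}
The element $fD_R$ acts on $Y_R$ as multiplication by $-h_Rf$. Hence $Y_R$ is simple if $h_R\neq0$. If $h_R=0$, it is simple unless $\lambda-R$ is a de Rham weight. As $\Delta_W$ vanishes on de Rham weights, we then have $h=\Delta_W(\lambda)$.

For $S$, the divergence condition in the new coordinates has parameter $\gamma-nR$. If this is nonzero, then $\fg(R)$ projects isomorphically onto $W(0|n)$. If it is zero, then $\fg(R)$ contains $S(0|n)$, $D_R$ and the $\zeta_iD_R$, and $Y_R$ is simple unless $D_R$ acts as zero. In both cases Lemma \ref{finite} shows that a non-simple $Y_R$ is the restriction of the corresponding module for $W(n)$, with $h_R=0$ and a de Rham weight. The claim follows from the case of $W$.
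\end{proof}

\begin{theo}\label{typical}
If $(\lambda,h)$ is not exceptional, then $\Gamma(\lambda,h)$ is a simple $\fg$-module.
\end{theo}
\begin{proof}
By Lemma \ref{levels} and Proposition \ref{descent}, it is simple over $\gr\fg$. Let $M$ be a nonzero graded $\fg$-submodule. The filtration by order is finite in each degree. So $\gr M$ is a nonzero $\gr\fg$-submodule with the same graded dimension as $M$. Hence $M=\Gamma(\lambda,h)$.
\end{proof}

\section{Exceptional modules}

We begin with $\fg=W(n)$. Let $u_{i,r},v_{i,r}$, $r\in\bZ$, be even operators whose only nonzero brackets are $[v_{i,r},u_{i,-r}]=1$. For $s\in\bZ$, let $B^s$ be their Fock space on a vector $1_s$ killed by the $v_{i,r}$ with $r\geq-s$ and the $u_{i,r}$ with $r>s$. Let $B^s_k$ be the part in which the number of $u$'s minus the number of $v$'s is $k$.

Let $\fl$ act on $(u,v)$ by the same quadratic expressions as on $(\xi,\pi)$. If both are normally ordered with respect to $\ket s\otimes1_s$, the two cocycles cancel. This makes $B^s$ a projective $\fl$-module with cocycle $-\sigma$. For $n\geq3$, each $B_k^0$ is simple over $\widehat{\fgl}_n$ of level $-1$ \cite{AP}. The same holds for $B_k^s$, since changing $s$ only shifts the action of $I$ by a constant.

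The top $V_k$ of $B_k^s$ consists of the polynomials of degree $|k|$ in the $u_{i,s}$ if $k\geq0$, and in the $v_{i,-s-1}$ if $k\leq0$. Its highest weight is $\lambda^{s,k}$. Put
\[
R_k=s\quad(k\geq1),\qquad R_k=s+1\quad(k\leq0).
\]
Then $\lambda^{s,k}-R_k$ is a de Rham weight, and $D_{R_k}$ kills $\ket{R_k}\otimes V_k$. By \eqref{hR},
\[
\Omega^s_k:=F\otimes B^s_k=\Gamma\big(\lambda^{s,k},\Delta_W(\lambda^{s,k})\big).
\]
By Lemma \ref{levels}, the subspace $Y_R$ of $\Omega^s_k$ is simple unless $R\in\{R_k,R_{k+1}\}$. Note that $R_{k+1}\leq R_k$.

The chiral de Rham differential $d=\sum u_{i,r}\pi_{i,-r}$ maps $\Omega^s_k$ to $\Omega^s_{k+1}$. The complex is a tensor product of Koszul complexes, so its cohomology is spanned by $\ket s\otimes1_s\in\Omega^s_0$.

\begin{lemm}\label{commute}
The differential $d$ commutes with $W(n)$.
\end{lemm}
\begin{proof}
Put $C(X)=[d,\Phi(X)]$. It vanishes for $X$ of order $-1$ or $0$. Regard $u_{i,r}$ as the differential of $\xi_{i,r}$. The $\fl$-component of $\tau(X)$ is the linearization of $\widehat X$, so $\tau(X)$ is the Lie derivative along $\widehat X$. Hence the single contractions in $[d,\no{\tau(X)}]$ cancel. The double contractions and $[d,\psi(X)]$ leave
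\[
C(X)=\sum\varphi_{i,r}u_{i,r},\qquad\varphi_{i,r}\in\cO,
\]
where the $\varphi_{i,r}$ have order $j-1$ if $X$ has order $j$. If $C$ vanishes in order $j-1$, then $C(X)$ supercommutes with all $\pi_{i,r}$, so the $\varphi_{i,r}$ are constants. By induction it therefore suffices to treat $j=1$.

In that case $C$ is an $\fl$-homomorphism from $W(n)^1$ to the span of the $u_{i,r}$. As a $\fw$-module this span is a sum of copies of the module of $1$-forms. The latter does not contain the simple adjoint module, so $C(\xi_i\fw)=0$. The subspaces $\xi_i\fw$ generate $W(n)^1$ over $\fl$, and the lemma follows.
\end{proof}

Put $Z^s_k=d\,\Omega^s_{k-1}$.

\begin{theo}\label{exact}
Let $\fg=W(n)$, or $\fg=S(n;\gamma)$ with $\gamma\notin\bZ+\frac n2\bZ$. Then $Z^s_k$ is the unique simple $\fg$-submodule of $\Omega^s_k$, for all $s,k\in\bZ$.
\end{theo}
\begin{proof}
First let $\fg=W(n)$. Put $R=R_k$, and let $Y'$ and $Y$ be the subspaces $Y_R$ of $\Omega^s_{k-1}$ and $\Omega^s_k$. On $Y'$ the differential is $\sum_iu_{i,R}\pi_{i,-R}$. It maps $Y'$ to $Y$, and it is nonzero. It is not onto, because it lowers the order. By Lemma \ref{finite}(1), $Y$ has length two and a simple socle. So $dY'$ is this socle.

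Let $M$ be a nonzero submodule of $\Omega^s_k$. By Proposition \ref{descent}(1) it meets $Y$, so it contains $dY'$. Then the submodule $d^{-1}(M)$ of $\Omega^s_{k-1}$ contains $Y'$, and in particular $\ket{R-1}\otimes V_{k-1}$. By Proposition \ref{descent}(2) it is all of $\Omega^s_{k-1}$. Thus $M\supset Z^s_k$.

For $\fg=S(n;\gamma)$ the same proof applies once we check three points. Write $\lambda=\lambda^{s,k}$ and $b=|\lambda|-\gamma+\frac n2$, so that $b\notin\bZ+\frac n2\bZ$.

(i) \emph{$B^s_k$ is simple over the smaller algebra $\fl$.} It is the tensor product of a simple $\widehat{\fsl}_n$-module and a Heisenberg Fock space. By Lemma \ref{coset}, the Virasoro algebra acts on the latter with $c=13+3n+\frac{12}n$ and lowest conformal weight $((n+2)^2-4b^2)/8n$. By the Kac determinant, the Verma module with these parameters is simple unless $\pm b\in\bN+\frac n2\bN$. The Fock space has the same character, so it is simple.

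(ii) \emph{$Y_R$ is simple for $R\notin\{R_k,R_{k+1}\}$.} Otherwise, by Lemma \ref{levels}, another exceptional weight $\mu\neq\lambda$ of $W(n)$ has the same restriction. For fixed $\mu|_{\fsl_n}$, the number $\Delta_W(\mu)+\gamma|\mu|/n$ is a quadratic function of $|\mu|$, symmetric about $\gamma-\frac n2$. So $|\mu|=|\lambda|-2b$. But $|\mu|\equiv|\lambda|\pmod n$, which gives $b\in\frac n2\bZ$, a contradiction.

(iii) \emph{For $R=R_k$, the algebra $\fg(R)$ has the same image in $\mathrm{End}\,Y$ as $W(0|n)$.} This holds because $\gamma\neq nR$ and $\Lambda(n)D_R$ acts as zero.
\end{proof}

Write $\Ch M=\mathrm{tr}_M\,q^{-D}\prod_ix_i^{E_{ii}}$. Counting creation operators on $\ket s\otimes1_s$, we get
\begin{equation}\label{omega}
\sum_{k\in\bZ}z^k\Ch\Omega^s_k=\prod_{i=1}^n\ \prod_{r\geq-s}\frac{1+x_iq^r}{1-zx_iq^r}\ \prod_{r>s}\frac{1+x_i^{-1}q^r}{1-z^{-1}x_i^{-1}q^r}.
\end{equation}
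The complex is exact except at $k=0$. Therefore
\begin{equation}\label{Z}
\Ch Z^s_k=\begin{cases}\sum_{j\geq0}(-1)^j\Ch\Omega^s_{k+j},&k\geq1,\\[3pt]\sum_{j\geq0}(-1)^j\Ch\Omega^s_{k-1-j},&k\leq0.\end{cases}
\end{equation}
The eigenspaces of $D-(s+\frac12)I$ on $F\otimes B^s$ are finite dimensional, so each coefficient in \eqref{Z} is a finite sum.

\section{Main results}

It remains to consider the parameter $\chi$ of Lemma \ref{hw}.

\begin{lemm}\label{verma}
Let $\fg=K_\eps(n)$ with $n\geq6$ even, and let $Y$ be as in Lemma \ref{hw} with $\chi\neq0$. Then $M=U(\fg)\otimes_{U(\fg_{\geq0})}Y$ is simple.
\end{lemm}
\begin{proof}
For a monomial $x\in t^m\Lambda^j(n)$ put $\mathrm{wt}\,x=j-\frac n2$. For $x\in\fg$ put $\bar x=x-\chi\int x$. Then
\begin{equation}\label{heis}
[\bar x,\bar y]=\overline{[x,y]}+\chi\textstyle\int[x,y].
\end{equation}
By \eqref{contact}, for monomials $x,y$, every monomial in $[x,y]$ has weight at least $\mathrm{wt}\,x+\mathrm{wt}\,y+\frac{n-4}2$. Moreover
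\[
\textstyle\int[t^mf,t^{-m}g]=\frac{m(n-4)}2\int fg.
\]
So $\int[x,y]$ vanishes unless $\mathrm{wt}\,x+\mathrm{wt}\,y=0$, and it pairs $\fg_m$ and $\fg_{-m}$ nondegenerately for $m\neq0$.

The module $Y\otimes(-\chi\int)$ embeds in $\mathrm{Coind}_{\fb_0}^{\fg_0}V(\lambda,h)$. Thus $Y$ has a finite decreasing filtration $Y^{\geq p}$ which $\bar x$ raises by at least $j-2\geq\mathrm{wt}\,x$, for $x\in\fg_0\cap\Lambda^j(n)$. Let $M^{\geq p}$ be spanned by the spaces $x_1\cdots x_kY^{\geq p'}$, where the $x_i$ are monomials of negative degree and $p'+\sum\mathrm{wt}\,x_i\geq p$. This filtration is finite in each degree. By \eqref{heis} and induction on $k$, we have $\bar xM^{\geq p}\subset M^{\geq p+\mathrm{wt}\,x}$ for every monomial $x$.

Since $n>4$, the monomials of nonzero degree act on $\gr M$ with brackets $\chi\int[x,y]$. They form a nondegenerate Heisenberg superalgebra, and $\gr M$ is generated by the space $\gr Y$ of vacuum vectors. Hence $\gr M$ has no other vacuum vectors. So every vector of $M$ killed by $\fg_{>0}$ lies in $Y$, and $M$ is simple.
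\end{proof}

For a highest weight module $L$, let $\ch L=\sum_mq^m\ch_\fr L_{{\rm top}-m}$. We normalize the characters of affine and Virasoro modules in the same way. Let $x_1,\dots,x_n$ be the exponentials of the weights of $\fr$ on the span of the $\xi_i$.

\begin{theo}\label{main}
Let $\fg$ be $W(n)$ or $S(n;\gamma)$ with $n\geq3$, $K_\eps(n)$ with $n\geq5$, or $CK_\eps(6)$. Let $L$ be a simple highest weight Harish-Chandra $\fg$-module with top $Y$ and highest weight $(\lambda,h,\chi)$.
\begin{enumerate}
\item If $\chi\neq0$, then $L\cong U(\fg)\otimes_{U(\fg_{\geq0})}Y$.
\item If $\chi=0$ and $(\lambda,h)$ is not exceptional, then $L\cong\Gamma(\lambda,h)$, and
\[
\ch L=\ch\widehat L_\kappa(\lambda)\cdot\ch L_{\rm Vir}\big(c,h-\Delta(\lambda)\big)\cdot\prod_{i=1}^n\prod_{r\in\eps+\bZ_+}(1+x_iq^r)(1+x_i^{-1}q^{r+1-2\eps}),
\]
with $\kappa$, $c$ and $\Delta$ as in Lemma \ref{coset}.
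\item Let $\fg=W(n)$, or $\fg=S(n;\gamma)$ with $\gamma\notin\bZ+\frac n2\bZ$, and let $(\lambda,h)$ be the exceptional weight attached to $\lambda^{s,k}$. Then
\[
L\cong\begin{cases}Z^s_k,&\text{if }s<0,\text{ or }s=0\text{ and }k>0,\\ Z^s_{k+1},&\text{if }s>0,\text{ or }s=0\text{ and }k<0,\\ \bC,&\text{if }s=k=0,\end{cases}
\]
and the characters of the $Z^s_k$ are given by \eqref{omega} and \eqref{Z}.
\end{enumerate}
In particular, for the algebras in {\rm(3)} this gives a realization and the character of every simple Harish-Chandra module which is not cuspidal.
\end{theo}
\begin{proof}
Part (1) is Lemma \ref{verma}.

Let $\chi=0$, and let $Y'$ be the top of $\Gamma(\lambda,h)$. By Proposition \ref{action}, $V(\lambda,h)$ is a $\fb_0$-quotient of $Y'$. Also $Y'$ has the same dimension as $\mathrm{Coind}_{\fb_0}^{\fg_0}V(\lambda,h)$. In case (2), $Y'$ is simple by Theorem \ref{typical}, so it is isomorphic to this coinduced module. Hence $Y\cong Y'$ and $L\cong\Gamma(\lambda,h)$. The character follows from Lemma \ref{coset}.

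In case (3), the top of $\Omega^s_k$ is the coinduced module $Y_0$, and $Y$ is its socle, generated by $\ket0\otimes V_k$. So $L$ is the unique simple quotient of the submodule $M$ generated by $\ket0\otimes V_k$. In the first case listed we have $R_k\leq0$. Then $M=Z^s_k$ by Proposition \ref{descent}(1) and Theorem \ref{exact}. In the second case $R_{k+1}>0$. Then $M=\Omega^s_k$ by Proposition \ref{descent}(2), and $d$ maps $M$ onto the simple module $Z^s_{k+1}$. In the last case the highest weight is zero.
\end{proof}

For the algebras considered here, the following cases remain open: the countably many exceptional weights of $S(n;\gamma)$ with $\gamma\in\bZ+\frac n2\bZ$, the weights of $K_\eps(n)$ with $\chi=0$ and $\lambda\in\bZ_+\varpi_1$, and the weights of $CK_\eps(6)$ with a zero Dynkin label. Formula (2) does not extend to all of them. For example, take $K_{1/2}(n)$ with $\lambda=0$ and $\chi=0$. By \eqref{contact}, the elements of $t^{-1/2}\Lambda^j(n)$ with $j\geq3$ kill the top of $L$. So the coefficient of $q^{1/2}$ in $\ch L$ has dimension at most $n$, whereas (2) would give $2n$.

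\end{document}
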